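\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gal}{Gal}
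\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[A short proof of the optimal bound in relative dimension one]{A short proof of the optimal bound for singularities on Fano type fibrations of relative dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an lc-trivial fibration $(X,B)\to Z$ in rational curves whose log discrepancies over a point $z\in Z$ are at least $\epsilon\in(0,1]$. Bingyi Chen found the best lower bound for the minimal log discrepancy at $z$ of the pair given by the canonical bundle formula. We give a short proof of this theorem, for real coefficients and bases of any dimension, by working on the generic fiber. Each log canonical threshold in the discriminant is the minimum of a $1$-Lipschitz function of one variable, and the bound follows by evaluating this function at two Farey neighbors. The same calculation gives the semiampleness of the moduli part. No minimal model program, reduction to surfaces or Newton diagram is needed.
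\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\CC$, and $\NN=\{1,2,\dots\}$.

When a minimal model program ends with a Mori fiber space $X\to Z$, an induction on dimension can only continue if the singularities of $Z$ are under control. M\textsuperscript{c}Kernan predicted that if $X$ is $\epsilon$-lc, then $Z$ is $\delta$-lc for some $\delta>0$ determined by $\epsilon$ and $\dim X$. Early evidence came from terminal threefold conic bundles \cite{MP08} and from toric varieties \cite{AB14}.

Shokurov's refinement of this prediction concerns the canonical bundle formula
$$K_X+B\sim_\RR\pi^*(K_Z+B_Z+M_Z)$$
of an lc-trivial fibration $\pi\colon(X,B)\to Z$. The discriminant part $B_Z$ is a well-defined divisor, whereas the moduli part $M_Z$ may be moved in its $\RR$-linear equivalence class. The notation is recalled in Section \ref{sec:prelim}.

\begin{conjecture}[Shokurov, see {\cite[Conjecture 1.5]{HJL22}}]\label{conj}
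For $d\in\NN$ and $\epsilon>0$ there is $\delta>0$ with the following property. If $(X,B)\to Z$ is an lc-trivial fibration whose generic fiber is of Fano type and of dimension $d$, and $\mld(X/Z\ni z,B)\geq\epsilon$ at a non-generic point $z\in Z$, then $\mld(Z\ni z,B_Z+M_Z)\geq\delta$ for some effective representative $M_Z$ of the moduli part.
\end{conjecture}

\begin{remark}
(a) For $\epsilon$-lc pairs $(X,B)$, the existence of $\delta$ is due to Birkar: see \cite{Bir16} for $d=1$ and \cite{Bir23} for all $d$.

(b) For $d=1$ and $\epsilon\geq1$, the best constant is $\epsilon-\frac12$, by Han, Jiang and Luo \cite{HJL22}.

(c) For $\epsilon$-lc sub-pairs on $\PP^1$ over a discrete valuation ring, Bie, Du and Yu \cite[Proposition 3.1]{BDY26}, following Jiao \cite{Jia26}, bound the threshold of the closed fiber by a short induction on blow-ups. In horizontal degree two they get $\epsilon^2/12$, which has the right order but is not optimal.
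\end{remark}

The best constant for $d=1$ and $\epsilon\leq1$ was found by Chen. The purpose of this paper is to give a simpler proof of that result.

\begin{theorem}[{\cite[Theorem 1.4]{Che25}}]\label{thm:main}
Let $n\in\NN$ and $\frac1{n+1}\leq\epsilon\leq\frac1n$, and put
$$\delta=\frac{(2n+1)\epsilon-1}{2n(n+1)}.$$
Suppose that an lc-trivial fibration $\pi\colon(X,B)\to Z$ and a point $z\in Z$ of codimension $\geq1$ satisfy:
\begin{enumerate}
\item $\dim X-\dim Z=1$;
\item $\mld(X/Z\ni z,B)\geq\epsilon$;
\item the generic fiber of $\pi$ is a rational curve.
\end{enumerate}
Then the moduli part has a representative $M_Z\geq0$ with $\mld(Z\ni z,B_Z+M_Z)\geq\delta$. Moreover $\delta\geq\epsilon^2/2$, with equality exactly when $1/\epsilon\in\NN$.
\end{theorem}

\begin{remark}
(a) The divisor $B$ has real coefficients, its vertical part need not be effective, and the generic fiber need not have a rational point.

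(b) The last assertion of the theorem is read off from the identity
\begin{equation}\label{eq:delta}
2\delta=\epsilon^2+\Big(\frac1n-\epsilon\Big)\Big(\epsilon-\frac1{n+1}\Big).
\end{equation}

(c) Chen's example showing that $\delta$ cannot be improved is recalled in Appendix \ref{app}.
\end{remark}

As in \cite{Che25}, there is also a global statement.

\begin{corollary}\label{cor}
If the hypotheses of Theorem \ref{thm:main} hold at every point $z\in Z$ of codimension $\geq1$, then $(Z,B_Z+M_Z)$ is $\delta$-lc for some representative $M_Z\geq0$.
\end{corollary}

Chen's proof first passes, as in \cite{HJL22}, to a smooth surface germ. This uses the semiampleness theorem of Prokhorov and Shokurov \cite[Theorem 8.1]{PS09}, hyperplane sections and a minimal model program. A theorem of Kawakita \cite{Kaw17} then supplies good coordinates, and the estimate comes from four cases for a face of a Newton diagram and a lemma on continued fractions.

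We bypass the surface germ and prove the following statement, in which $\epsilon$ does not occur. For a prime divisor $D$ over $Z$, let $t_D$ be the log canonical threshold of the fiber over $D$, and let $m_E$ denote the multiplicity of a divisor $E$ in that fiber (see \S\ref{sec:cbf}).

\begin{theorem}\label{thm:lip}
Let $\pi\colon(X,B)\to Z$ be an lc-trivial fibration whose generic fiber is a rational curve, and let $D$ be a prime divisor over $Z$. There is $\rho\in\QQ$ such that, for all $k\in\NN$ and $l\in\ZZ$, some prime divisor $E$ over $X$ lying over $D$ satisfies
$$m_E\leq k\qquad\text{and}\qquad\frac{a(E,X,B)}{m_E}\leq t_D+\Big|\frac lk-\rho\Big|.$$
\end{theorem}

Here is the idea. On the geometric generic fiber, $B$ is a finite set of weighted points of total mass $2$, and $D$ gives a non-archimedean distance between them. The threshold $t_D$ is computed by the smallest disc of mass greater than $1$. Two such discs would meet, so there is only one. Hence the average of the points in it is defined over an unramified extension. The concentric disc of valuative radius $l/k$ therefore gives a divisor of multiplicity at most $k$. As the radius varies, $a(E,X,B)/m_E$ changes with slope between $-1$ and $1$, again because the total mass is $2$. To obtain $t_D\geq\delta$ it remains to add the inequalities for two fractions on either side of $\rho$.

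Several ingredients have earlier sources. The weight of a form is, up to normalization, that of Kontsevich--Soibelman and Musta\c{t}\u{a}--Nicaise; see \cite{MN15,BN16}. A formula for the threshold in terms of distances between roots is given in \cite[Proposition 4.1]{Jia26} and \cite[Lemma 3.2]{BDY26}, and clusters of mass greater than $1$ appear in the proof of \cite[Lemma 3.4]{BDY26}. The first equality of Lemma \ref{lem:min} is a form of that formula. Those papers also encode thresholds by coefficient ideals, as we do with a norm in Proposition \ref{prop:moduli}; for rational coefficients that proposition is a case of \cite[Theorem 8.1]{PS09}. Rational centers of Galois-stable clusters are familiar from \cite[Lemma B.1]{DDMM23}. Splitting a weighted configuration into pairs of points goes back to the classical invariant theory of points on a line, and we do it by the wrap-around device of systematic sampling. Lemma \ref{lem:farey} is Chen's \cite[Lemma 3.9]{Che25}, with mediants in place of continued fractions, and the final passage from thresholds to $M_Z$ follows the strategy of \cite{Bir16,HJL22}. What we add is the derivation of the sharp bound from the uniqueness of one disc, together with a single calculation that gives both the threshold and the semiampleness.

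\section{Preliminaries}\label{sec:prelim}

Our terminology is that of \cite{KM98}. Apart from resolution of singularities and Bertini's theorem, we use only textbook facts about valuations, which are stated in \S\ref{sec:val}.

\subsection{Sub-pairs and singularities}
In a sub-pair $(X,B)$, the variety $X$ is normal, $K_X+B$ is $\RR$-Cartier, and $B$ may have negative coefficients. We write $a(E,X,B)$ for the log discrepancy of a prime divisor $E$ over $X$. Given a contraction $X\to Z$ and $z\in Z$, the infimum of $a(E,X,B)$ over all $E$ with image $\overline z$ in $Z$ is denoted by $\mld(X/Z\ni z,B)$, or by $\mld(Z\ni z,B)$ when $X=Z$.

\begin{lemma}\label{lem:snc}
Let $\sum G_j$ be a simple normal crossing divisor on a smooth variety $Y$, and let $\Gamma=\sum\gamma_jG_j$ with $\gamma_j\in\RR$.
\begin{enumerate}
\item $a(D,Y,\Gamma)\geq\sum(1-\gamma_j)\ord_DG_j$ for every prime divisor $D$ over $Y$.
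\item If $\xi\in G_j$ and $\mld(Y\ni\xi,\Gamma)\geq0$, then $\gamma_j\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) says that $(Y,\sum G_j)$ is lc. Part (2) is clear if $\xi$ has codimension one. Otherwise, take parameters at $\xi$ adapted to the divisor. The monomial valuation with weight $N\in\NN$ on $G_j$ and weight $1$ on the other parameters has log discrepancy $N(1-\gamma_j)$ plus a constant. Let $N\to\infty$.
\end{proof}

\subsection{Canonical bundle formula}\label{sec:cbf}
Let $\pi\colon(X,B)\to Z$ be an lc-trivial fibration whose generic fiber is a rational curve. By \cite[Definition 2.12 and Remark 2.13]{HJL22}, this amounts to the following conditions.
\begin{itemize}
\item $(X,B)$ is a sub-pair, $\pi$ is a contraction of normal varieties, and $K_X+B\sim_\RR\pi^*L$ for an $\RR$-Cartier $\RR$-divisor $L$ on $Z$.
\item The generic fiber $C$ is a smooth, projective, geometrically connected curve of genus $0$ over $\KK:=\CC(Z)$.
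\item The coefficients of $\Delta:=B|_C$ lie in $[0,1]$.
\end{itemize}
Note that $\deg\Delta=2$. We put $\FF:=\CC(X)=\KK(C)$ and keep this notation throughout.

A prime divisor $E$ over $X$ \emph{lies over} a prime divisor $D$ over $Z$ if $\ord_E|_\KK=m_E\ord_D$ for some $m_E\in\NN$. The log canonical threshold of the fiber over the generic point of $D$ is
$$t_D=\inf\{a(E,X,B)/m_E\mid E\text{ lies over }D\}.$$
On a normal proper birational model $\sigma\colon Z'\to Z$, the discriminant and moduli parts are
$$B_{Z'}=\sum_{D\subset Z'}(1-t_D)D,\qquad M_{Z'}=\sigma^*L-K_{Z'}-B_{Z'}.$$
We fix a nonzero rational top form $\theta$ on $Z$ and take $K_{Z'}=\dv\theta$ on every model.

\subsection{Divisorial valuations}\label{sec:val}
A valuation of a function field over $\CC$ is \emph{divisorial} if it equals $q\ord_E$, where $q\in\QQ_{>0}$ and $E$ is a prime divisor on a normal model. We use two standard facts.
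\begin{enumerate}
\item[(V1)] On a function field of transcendence degree $d$, a $\QQ$-valued valuation over $\CC$ with infinite cyclic value group is divisorial if and only if its residue field has transcendence degree $d-1$ \cite[Lemma 2.45]{KM98}. In particular, divisorial valuations extend and restrict to divisorial valuations in finite field extensions.
\item[(V2)] In a finite Galois extension, the extensions of a discrete valuation $v$ are conjugate. Each of them has the same value group as $v$ on the fixed field of its stabilizer \cite[Chapter I, \S7]{Ser79}.
\end{enumerate}
Extensions of valuations are never rescaled. For $w=q\ord_E$ and a nonzero rational top form $\Theta$, put $A_w(\Theta)=q(1+\ord_E\Theta)$. Thus $A_w(f\Theta)=w(f)+A_w(\Theta)$.

\begin{lemma}\label{lem:log}
If $\Theta=\dlog x_1\wedge\dots\wedge\dlog x_d$ is a nonzero top form, then $A_w(\Theta)\geq0$. Equality holds if $w(x_1)\neq0$ and $x_2,\dots,x_d$ are units with algebraically independent residues. For any nonzero top form, $A_w$ is unchanged when $w$ is extended to a finite field extension.
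\end{lemma}

\begin{proof}
The form $\Theta$ has at most a simple pole along $E$. Under the second hypothesis its residue is $\ord_E(x_1)\dlog\bar x_2\wedge\dots\wedge\dlog\bar x_d\neq0$. Such $x_i$ always exist, and they satisfy the same hypothesis in a finite extension. Hence $A_w(f\Theta)=w(f)$ in both fields.
\end{proof}

\section{Log canonical thresholds on the generic fiber}

\subsection{Weights of forms}
In this section $v$ denotes a divisorial valuation of $\KK$, and $w$ a divisorial valuation of $\FF$ extending $v$. The \emph{weight} of a nonzero $\eta\in\Omega_{\FF/\KK}$ is
$$w(\eta):=A_w(\theta\wedge\eta)-A_v(\theta).$$
It does not depend on $\theta$. An \emph{$\RR$-form} is a product $\omega=f\eta$ with $f\in\FF^*_\RR:=\FF^*\otimes_\ZZ\RR$. It has a divisor $\dv\omega=\dv f+\dv\eta$ on $C$ and weights $w(\omega)=w(f)+w(\eta)$. We define $\QQ$-forms in the same way, and we set
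$$\mu_v(\omega):=\inf\{w(\omega)\mid w\text{ extends }v\}.$$

\begin{lemma}\label{lem:weight}
Weights have the following properties.
\begin{enumerate}
\item $w(\dlog f)\geq0$ for all $f\in\FF\setminus\KK$.
\item If $\FF=\KK(y)$, $c\in\KK$ and $r\in\QQ$, then the Gauss valuation
$$w_{c,r}\Big(\sum_ju_j(y-c)^j\Big)=\min_j\{v(u_j)+jr\}\qquad(u_j\in\KK)$$
is divisorial, and $w_{c,r}(dy)=r$.
\item If $\dv\omega=\sum\lambda_s\dv\omega_s$ with $\sum\lambda_s=1$, then there is $g\in\KK^*_\RR$ such that
$$w(\omega)=v(g)+\sum\lambda_sw(\omega_s)\quad\text{for all $v$ and $w$}.$$
For $\QQ$-forms and rational $\lambda_s$, one can take $g\in\KK^*_\QQ$.
\item $\mu_v(\omega)$ is unchanged if $\KK$ is replaced by a finite Galois extension $\KK'$, and $v$ by any of its extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute weights using a form $\theta$ as in the equality case of Lemma \ref{lem:log}, so that $A_v(\theta)=0$. That lemma then gives (1). For (2), choose $k\in\NN$ and $u\in\KK^*$ with $v(u)=kr$. Then $f=(y-c)^k/u$ is a unit whose residue is transcendental over the residue field of $v$. So $w_{c,r}$ is divisorial by (V1), and Lemma \ref{lem:log} gives $0=w_{c,r}(\dlog f)=w_{c,r}(dy)-r$.

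For (3), write $\omega=f\eta$ and $\omega_s=f_s\eta$ with the same $\eta$. Then $g=f\prod f_s^{-\lambda_s}$ has divisor zero. The map $\dv$ is injective on $\FF^*/\KK^*$ and stays so after tensoring with $\RR$ or $\QQ$, so $g$ is as required.

For (4), weights are preserved by Lemma \ref{lem:log}. Since $\Gal(\FF\KK'/\FF)=\Gal(\KK'/\KK)$, fact (V2) shows that every $w$ has an extension to $\FF\KK'$ inducing the chosen extension of $v$.
\end{proof}

We now express the canonical bundle formula by weights. Take $K_X=\dv(\theta\wedge\eta)$ and write $K_X+B+\dv f=\pi^*L$ with $f\in\FF^*_\RR$. The $\RR$-form $\omega_B:=f\eta$ has divisor $-\Delta$. For $v=\ord_D$, the divisorial extensions of $v$ are the valuations $w=\ord_E/m_E$ with $E$ lying over $D$. Dividing $a(E,X,B)=1+\ord_E(\theta\wedge\eta)+\ord_Ef-\ord_E\pi^*L$ by $m_E$ gives
$$a(E,X,B)/m_E=1+\ord_D\theta-\ord_DL+w(\omega_B).$$
Taking the infimum over $E$, we obtain
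\begin{equation}\label{eq:dict}
\frac{a(E,X,B)}{m_E}-t_D=w(\omega_B)-\mu_v(\omega_B),\qquad\mult_DM_{Z'}=\mu_v(\omega_B),
\end{equation}
where $Z'$ is any model containing $D$.

\subsection{The heavy cluster}\label{sec:cluster}
In this subsection we assume that $(C,\Delta)$ is \emph{split}: $\FF=\KK(y)$ and $\Delta=\sum_{i\in I}b_i[p_i]$, where the $p_i\in\KK$ are distinct, $0<b_i\leq1$ and $\sum b_i=2$. This can always be achieved by a finite Galois extension of $\KK$. The \emph{mass} of a subset $S\subseteq I$ is $\sum_{i\in S}b_i$.

Given $v$ and $r\in\RR$, the condition $v(p_i-p_j)\geq r$ is an equivalence relation on $I$. Its classes are the \emph{clusters of level $r$}. For $r\ll0$ there is one cluster, of mass $2$, and for $r\gg0$ all clusters are singletons, of mass at most $1$. So there is a largest level $\rho$ at which some cluster $J$ has mass greater than $1$. It is one of the rational numbers $v(p_i-p_j)$. Since the total mass is $2$, \emph{the cluster $J$ is unique}. We call it the \emph{heavy cluster}, and we put
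$$c=\frac1{|J|}\sum_{j\in J}p_j.$$
As $v$ is trivial on $\QQ$, we have $v(p_i-c)\geq\rho$ for all $i\in J$.

\begin{lemma}\label{lem:min}
Let $\omega$ be an $\RR$-form with divisor $-\Delta$. There are finitely many $g_\tau\in\KK^*_\RR$, independent of $v$, such that for every $v$, with $c$ and $\rho$ as above,
$$\mu_v(\omega)=w_{c,\rho}(\omega)=\max_\tau v(g_\tau).$$
If $\omega$ is a $\QQ$-form, then one can take $g_\tau\in\KK^*_\QQ$.
\end{lemma}

\begin{proof}
For $i\neq j$, the form
$$\eta_{ij}=\dlog\frac{y-p_i}{y-p_j}=\frac{(p_i-p_j)\,dy}{(y-p_i)(y-p_j)}$$
has divisor $-[p_i]-[p_j]$. For each ordering $\tau$ of $I$, cut the circle $\RR/2\ZZ$ into consecutive half-open arcs $U_i$ of lengths $b_i$, in the order $\tau$. Let $e_{ij}$ be the length of $U_i\cap(U_j+1)$. Then $e_{ij}=e_{ji}$ and $\sum_je_{ij}=b_i$. Also $e_{ii}=0$, because a half-open arc of length at most $1$ contains no antipodal points. Summing over unordered pairs, we get
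$$\Delta=\sum e_{ij}([p_i]+[p_j]),\qquad\sum e_{ij}=1.$$
The $e_{ij}$ are rational if the $b_i$ are. By Lemma \ref{lem:weight}(3) and (1), there is $g_\tau$ such that
\begin{equation}\label{eq:pair}
w(\omega)=v(g_\tau)+\sum e_{ij}\,w(\eta_{ij})\geq v(g_\tau)\quad\text{for all $v$ and $w$}.
\end{equation}
It remains, given $v$, to find $\tau$ for which $w=w_{c,\rho}$ gives equality.

Divide $I$ into blocks: one block is $I\setminus J$, and the others are the classes of the relation $v(p_i-p_j)>\rho$ on $J$. By the choice of $J$ and $\rho$, each block has mass at most $1$. Let $\tau$ list the blocks one after another. Then $e_{ij}=0$ whenever $i$ and $j$ are in the same block. If they are in different blocks, we may assume $i\in J$, and we have $v(p_i-p_j)\leq\rho\leq v(p_i-c)$. Hence
$$w(y-p_i)=\rho=w(dy),\qquad w(y-p_j)=\min\{\rho,v(p_j-c)\}=v(p_i-p_j).$$
So $w(\eta_{ij})=0$, and equality holds in \eqref{eq:pair}.
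\end{proof}

\subsection{Proof of Theorem \ref{thm:lip}}

\begin{proof}
Let $v=\ord_D$. The curve $C$ is a conic $\alpha_0x_0^2+\alpha_1x_1^2+\alpha_2x_2^2=0$ over $\KK$. Two of the integers $v(\alpha_i)$ have the same parity, say the first two. Then $\KK_0=\KK(\sqrt{-\alpha_0/\alpha_1})$ is unramified over $v$, and $C$ has a $\KK_0$-point. So $\FF\KK_0=\KK_0(y)$, and we may choose $y$ to be finite on $\Supp\Delta$. Let $\KK'$ be a finite Galois extension of $\KK$ containing $\KK_0$ and the $y$-coordinates $p_i$ of the geometric points of $\Delta$. Extend $v$ to $\KK'$, and let $J$, $\rho$ and $c$ be as in \S\ref{sec:cluster}.

The stabilizer of $v$ in $\Gal(\KK'/\KK_0)$ permutes the $p_i$, preserving their masses and the numbers $v(p_i-p_j)$. By uniqueness it preserves $J$. Thus $c$ lies in its fixed field $\KK_1$, and $v(\KK_1^*)=v(\KK_0^*)=\ZZ$ by (V2). It follows that $w_{c,l/k}$ takes values in $\frac1k\ZZ$ on $\KK_1(y)$, which contains $\FF$. Its restriction to $\FF$ is therefore $\ord_E/m_E$ for a divisor $E$ lying over $D$ with $m_E\leq k$.

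The $\RR$-forms $\omega_B$ and $\prod(y-p_i)^{-b_i}dy$ have the same divisor. By Lemma \ref{lem:weight}(2) and (3),
$$w_{c,r}(\omega_B)=\text{constant}+r-\sum_ib_i\min\{r,v(p_i-c)\}\qquad(r\in\QQ).$$
Since $b_i>0$ and $\sum b_i=2$, this function of $r$ has all its slopes in $[-1,1]$. Now \eqref{eq:dict}, Lemma \ref{lem:weight}(4) and Lemma \ref{lem:min} give
\[
\frac{a(E,X,B)}{m_E}-t_D=w_{c,l/k}(\omega_B)-w_{c,\rho}(\omega_B)\leq\Big|\frac lk-\rho\Big|.\qedhere
\]
\end{proof}

The value of $\delta$ comes from the next lemma.

\begin{lemma}[cf. {\cite[Lemma 3.9]{Che25}}]\label{lem:farey}
Let $n,\epsilon,\delta$ be as in Theorem \ref{thm:main}. If $t,\rho\in\RR$ satisfy $t+|l/k-\rho|\geq\epsilon/k$ for all $k\in\NN$ and $l\in\ZZ$, then $t\geq\delta$.
\end{lemma}

\begin{proof}
Start with an interval containing $\rho$ whose endpoints $l/k$ and $l'/k'$ are consecutive integers, with $k=k'=1$. Cut it at the mediant $(l+l')/(k+k')$, keep a part containing $\rho$, and repeat. The relation $|kl'-k'l|=1$ is preserved. Stop when a denominator first exceeds $n$. The interval then has length $1/(kk')$ with, say, $k\leq n<k'$. Adding the inequalities for its two endpoints gives
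$$2t\geq\frac\epsilon k+\frac\epsilon{k'}-\frac1{kk'}=\epsilon^2+\Big(\frac1k-\epsilon\Big)\Big(\epsilon-\frac1{k'}\Big).$$
Each factor is at least the corresponding nonnegative factor in \eqref{eq:delta}, so $2t\geq2\delta$.
\end{proof}

\section{Proofs of main theorems}

\begin{proposition}\label{prop:lct}
Under the hypotheses of Theorem \ref{thm:main}, $t_D\geq\delta$ for every prime divisor $D$ over $Z$ with center $\overline z$.
\end{proposition}

\begin{proof}
The divisors $E$ given by Theorem \ref{thm:lip} have image $\overline z$ in $Z$, so $a(E,X,B)/m_E\geq\epsilon/k$. Hence Lemma \ref{lem:farey} applies with $t=t_D$.
\end{proof}

To choose $M_Z$ we need the semiampleness of the moduli part. This also follows from Lemma \ref{lem:min}.

\begin{proposition}[cf. {\cite[Theorem 8.1]{PS09}}]\label{prop:moduli}
In the setting of \S\ref{sec:cbf}, there is a resolution $Z_0\to Z$ such that $M_{Z_0}$ is $\RR$-linearly equivalent to a positive real combination of base point free divisors, and $M_{Z'}$ is the pullback of $M_{Z_0}$ for every model $Z'$ over $Z_0$.
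\end{proposition}

\begin{proof}
Write $\mu_D$ for $\mu_{\ord_D}$. By \eqref{eq:dict}, the coefficients of the moduli part are the numbers $\mu_D(\omega_B)$. Fix a finite Galois extension $\KK'/\KK$ over which $(C,\Delta)$ is split.

Consider the effective $\RR$-divisors of degree $2$ on $C$ that have the same support as $\Delta$, and that give each subset of $I$ mass $<1$, $=1$ or $>1$ according as $\Delta$ does. They form an open subset of a rational affine space. So $\Delta=\sum\lambda_s\Delta_s$ is a convex combination of $\QQ$-divisors of this kind. Divisors of degree zero on $C$ are principal, so $-\Delta_s=\dv\omega_s$ for $\QQ$-forms $\omega_s$ on $C$. For each divisorial valuation of $\KK'$, the divisors $\Delta$ and $\Delta_s$ have the same $J$, $\rho$ and $c$. By Lemma \ref{lem:min}, one valuation minimizes the weights of $\omega_B$ and of all the $\omega_s$. Lemma \ref{lem:weight}(3) and (4) therefore give $h\in\KK^*_\RR$ with
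\begin{equation}\label{eq:sum}
\mu_D(\omega_B)=\ord_Dh+\sum\lambda_s\,\mu_D(\omega_s)\quad\text{for all }D.
\end{equation}

Fix $s$, and apply Lemma \ref{lem:min} to $\omega_s$ over $\KK'$. Choose $N\in\NN$ such that each $g_\tau^{-N}$ is represented by some $u_\tau\in\KK'^*$. Then $\min_\tau v(u_\tau)=-N\mu_D(\omega_s)$ for every $D$ and \emph{every} extension $v$ of $\ord_D$ to $\KK'$. Let $f_0,\dots,f_m\in\KK^*$ be the nonzero coefficients of the polynomial
$$\prod_{\gamma\in\Gal(\KK'/\KK)}\Big(\sum_\tau\gamma(u_\tau)T_\tau\Big)$$
in the variables $T_\tau$. By Gauss's lemma, the least valuation of a coefficient is additive in products. Hence
$$N[\KK':\KK]\,\mu_D(\omega_s)=-\min_j\ord_Df_j.$$
On any model where $(f_0:\dots:f_m)$ is a morphism, the right side is the coefficient of $D$ in a base point free Cartier divisor, and these divisors are compatible with pullback. Take a resolution $Z_0$ that works for all $s$, and use \eqref{eq:sum}.
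\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:moduli}, $K_{Z'}+B_{Z'}$ is the pullback of $K_{Z_0}+B_{Z_0}$ on every model $Z'$ over $Z_0$. Thus $a(D,Z',B_{Z'})=t_D$ for all prime divisors $D$ over $Z$. Taking a log resolution, we may choose such a model $\sigma\colon Z'\to Z$ so that $Z'$ is smooth, $\sigma^{-1}(\overline z)$ is a divisor, and $\Sigma:=\sigma^{-1}(\overline z)\cup\Supp B_{Z'}$ has simple normal crossings.

By Proposition \ref{prop:moduli} and Bertini's theorem, there is $M'\sim_\RR M_{Z'}$ with coefficients in $[0,\frac12]$ and no component in $\Sigma$, such that $\Sigma\cup\Supp M'$ has simple normal crossings. We choose the representative $M_Z:=\sigma_*M'\geq0$ and put $\Gamma=B_{Z'}+M'$. Since $K_{Z'}+\Gamma\sim_\RR\sigma^*L$, we have
$$K_{Z'}+\Gamma=\sigma^*(K_Z+B_Z+M_Z).$$

Let $D$ be a prime divisor over $Z$ with center $\overline z$, and let $\xi$ be the generic point of its center on $Z'$. Proposition \ref{prop:lct} gives $\mld(Z'\ni\xi,B_{Z'})\geq\delta>0$. By Lemma \ref{lem:snc}(2), all components of $B_{Z'}$ through $\xi$ have coefficient at most $1$, and so the same holds for $\Gamma$. Moreover, $\xi$ lies on a component $G$ of $\sigma^{-1}(\overline z)$. As $\sigma(\xi)=z$, we have $\sigma(G)=\overline z$, so $1-\mult_G\Gamma=t_G\geq\delta$. By Lemma \ref{lem:snc}(1),
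$$a(D,Z,B_Z+M_Z)=a(D,Z',\Gamma)\geq t_G\ord_DG\geq\delta.$$
The comparison of $\delta$ with $\epsilon^2/2$ follows from \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Now $t_D\geq\delta$ for every $D$ over $Z$. Choose $Z'$ and $M'$ as above, with $\Sigma=\Supp B_{Z'}$. Since $\delta\leq\frac12$, all coefficients of $\Gamma$ are at most $1-\delta$. Divisors centered in $\Supp\Gamma$ have log discrepancy at least $\delta$ by Lemma \ref{lem:snc}(1), and the others have log discrepancy at least $1$.
\end{proof}

\begin{remark}
Suppose instead that $\mld(X/Z\ni z,B)\geq\epsilon\geq1$. Theorem \ref{thm:lip}, with $k=1$ and $l$ an integer nearest to $\rho$, gives $t_D\geq\epsilon-\frac12$ for all $D$ with center $\overline z$. The proof of Theorem \ref{thm:main} then recovers the bound $\epsilon-\frac12$ of \cite[Theorem 1.7]{HJL22}.
\end{remark}

\appendix
\section{Sharpness of the bound}\label{app}

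For completeness we check Chen's example \cite[Example 1.6]{Che25}. It is not used above. Let $\epsilon\in[\frac1{n+1},\frac1n]$ be rational, and write $\rho=\frac{2n+1-\epsilon}{2n(n+1)}=\frac PQ$ with $P,Q\in\NN$ and $Q\geq2$. Let $X=\mathbb A^1_x\times\PP^1_y\to Z=\mathbb A^1_x$, let $z=0$, and put
$$B=\frac2Q\,(y^Q+x^P=0)+\frac{n-\epsilon}{n+1}\,(x=0).$$
For coprime $k\in\NN$ and $l\in\ZZ$, the toric divisor $E$ with $\ord_E(x,y)=(k,l)$ has $m_E=k$ and
$$a(E,X,B)=k\delta+|l-k\rho|=\max\Big\{l-\frac{1-\epsilon}n\,k,\ \frac{1+\epsilon}{n+1}\,k-l\Big\}.$$
This number is at least $\epsilon$. Indeed, if $l\leq0$, the second entry is at least $\frac{1+\epsilon}{n+1}\geq\epsilon$. If $l\geq1$ and either $k\leq nl$ or $k\geq(n+1)l$, one of the entries is at least $l\epsilon$. Otherwise $(k,l)=(2n+1,2)$ or $k\geq2n+2$. Then the first entry, respectively $k\delta$, is at least $\frac{(2n+1)\epsilon-1}n\geq\epsilon$.

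A toric resolution that extracts the divisor with $l/k=\rho$ is a log resolution of $B$ and the fiber, and $2/Q\leq1$. So $\mld(X/Z\ni z,B)\geq\epsilon$ by Lemma \ref{lem:snc}(1). The same divisor shows that $t_z\leq\delta$. Hence $\mld(Z\ni z,B_Z+M_Z)\leq\delta$ for every $M_Z\geq0$. Since $\delta$ is continuous in $\epsilon$, approximation from above shows that the bound is also sharp for irrational $\epsilon$.

\end{document}
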